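\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bcM}{\boldsymbol{\mathcal{M}}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
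\newcommand{\bm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\LL}{\mathcal{L}^{\downarrow}}
\newcommand{\ireg}{\mathrm{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\weak}{\Longrightarrow}
\newcommand{\fd}{\overset{\mathrm{fd}}{\longrightarrow}}
\newcommand{\eqd}{\overset{d}{=}}

\title[Rank-2 multiplicative random graphs]{A short proof of the scaling limits for rank-2 multiplicative random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clancy found the scaling limit of the component masses of the rank-2 multiplicative random graph in three critical regimes: classic, interacting and nearly bipartite. We give one short proof for all three. When seeds are placed on the vertices, the mass connected to a seed has the law of the least fixed point of a monotone map. An explicit supersolution shows that this fixed point converges to a first passage time, and a mean and variance computation turns this into $\ell^2$ convergence of the masses. The proof also applies to irreducible critical kernels with any number of types.
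\end{abstract}

\maketitle

\section{Introduction}

At the point where a giant component is about to appear, the largest components of a random graph typically have comparable sizes, and these sizes remain random after rescaling. Aldous \cite{Aldous} identified the limit for the Erd\H{o}s--R\'enyi graph as the excursion lengths of a Brownian motion with parabolic drift. Aldous and Limic \cite{AL} treated rank-1 graphs with general vertex weights, where the Brownian motion is replaced by a thinned L\'evy process.

Clancy \cite{Clancy} extended these results to weighted graphs with two types of vertices. His proof eliminates one type by composing three random functions. The fluctuations of the composition are found in the Skorohod $M_1$ topology, its excursions are shown to converge, and $\ell^2$ convergence is deduced from the theory of size-biased point processes. The bipartite case needs a separate encoding, and a further argument joins the two types.

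We show that these steps can be avoided by keeping the types together. Place seeds on the vertices with intensity $r$. The vector of masses connected to a seed has the law of the least solution of an equation
\begin{equation}\label{eq:intro}
(I-K)\bm=\eps\,\bF_n(\bm),
\end{equation}
where $K$ is the critical kernel, $\eps\to0$, and $\bF_n$ has a limit. Projecting \eqref{eq:intro} onto $\ker(I-K)$ bounds $\bm$ from below. Moving a vector of $\ker(I-K)$ by $O(\eps)$ produces a supersolution, which bounds $\bm$ from above. Both bounds equal a first passage time. It then suffices to know the finite-dimensional limits in $r$: any $\ell^2$ mass lost to small components would give the limit a drift, and the first passage process has none.

Apart from textbook theorems, we use only two path properties of the thinned L\'evy process from \cite{AL}, stated in Section \ref{sec:rank1}. We use no result of \cite{Clancy} or \cite{CKL}, nor the convergence theorem of \cite{AL}.

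\subsubsection*{Organization of the paper}
Section \ref{sec:main} states the theorems and Section \ref{sec:related} discusses earlier work. Section \ref{sec:explore} derives \eqref{eq:intro}. Section \ref{sec:ell2} explains how to recover component masses from seeded masses. Section \ref{sec:weak} finds the limit of the fixed point, and Section \ref{sec:proofs} proves the theorems.

\section{Main Results}\label{sec:main}

\subsection{The rank-1 limit}\label{sec:rank1}

Let $\ell^p_\downarrow$ be the set of non-negative, non-increasing sequences $\bz$ with $\sigma_p(\bz):=\sum_j z_j^p<\infty$, and let $\|\cdot\|$ be the $\ell^2$ norm. We write $\bz\bowtie\bz'$ for the entries of $\bz$ and $\bz'$ merged in non-increasing order. For finitely supported $\bz=\bz^{(n)}$ and $(\beta,\btheta)\in\R_+\times\ell^3_\downarrow$, the notation $\bz\rightsquigarrow(\beta,\btheta)$ means
\[
\sigma_2(\bz)\to0,\qquad
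\frac{\sigma_3(\bz)}{\sigma_2(\bz)^3}\to\beta+\sigma_3(\btheta),\qquad
\frac{z_j}{\sigma_2(\bz)}\to\theta_j\quad(j\ge1).
\]
Let $\cI$ be the set of pairs $(\beta,\btheta)$ with $\beta>0$ or $\btheta\notin\ell^2$.

For $\bc\in\ell^3_\downarrow$, take independent exponential variables $\xi_j$ of rates $c_j$, where rate $0$ means $\xi_j=\infty$. With $B$ an independent Brownian motion, the thinned L\'evy process is defined by
\[
J^{\bc}(t)=\sum_j c_j\big(1_{[\xi_j\le t]}-c_jt\big),\qquad
W^{\beta,\btheta,\lambda}(t)=\sqrt\beta\,B(t)+\lambda t-\tfrac{\beta}{2}t^2+J^{\btheta}(t).
\]
The definition gives, for $a>0$ and independent summands,
\begin{equation}\label{eq:rules}
aW^{\beta,\btheta,\lambda}(a\,\cdot)\eqd W^{a^3\beta,a\btheta,a^2\lambda},\qquad
W^{\beta,\btheta,\lambda}+W^{\beta',\btheta',\lambda'}\eqd W^{\beta+\beta',\btheta\bowtie\btheta',\lambda+\lambda'}.
\end{equation}

For a c\`adl\`ag function $Z$ with $Z(0)=0$, put $Z(0-)=0$ and
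\[
\uZ(t)=\inf_{s\le t}Z(s),\qquad T_Z(r)=\inf\{t:Z(t)<-r\}.
\]
The excursions of $Z$ are the maximal intervals on which $Z>\uZ$, and $\LL(Z)$ lists their lengths in non-increasing order. We set $\bzeta^{\beta,\btheta,\lambda}=\LL(W^{\beta,\btheta,\lambda})$. By \cite[Proposition 14(a),(b)]{AL}, if $(\beta,\btheta)\in\cI$ and $Z=W^{\beta,\btheta,\lambda}$, then
\begin{equation}\label{eq:AL}
Z(t)\to-\infty\text{ in probability as }t\to\infty,\qquad
\PR\big(Z(t)=\uZ(t)\big)=0\text{ for each }t>0.
\end{equation}

\subsection{The model}

We allow $k\ge1$ types; the model of \cite{Clancy} has $k=2$. Let $\bw^1,\dots,\bw^k$ be finitely supported elements of $\ell^2_\downarrow$, and let $Q=(q_{ij})$ be a symmetric matrix with non-negative entries. All of these depend on $n$. The graph $\G$ has one vertex $v$ of type $i$ and weight $w_v$ for each positive entry of $\bw^i$. Distinct vertices $v,v'$ of types $i,j$ are joined with probability $1-\exp(-q_{ij}w_vw_{v'})$, independently over pairs.

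The mass $\bcM(A)\in\R_+^k$ of a vertex set $A$ has as its $i$th coordinate the total weight of the type $i$ vertices in $A$. Let $\bcM_l=(\cM_{l,1},\dots,\cM_{l,k})$, $l\ge1$, be the masses of the components of $\G$, padded with zeros and ordered so that $\cM_{1,1}\ge\cM_{2,1}\ge\dotsm$. Ties are broken arbitrarily. Inequalities between vectors are coordinatewise.

\begin{assumption}\label{ass}
For each $i$ we have $\bw^i\rightsquigarrow(\beta_i,\btheta_i)$ and $\sigma_2(\bw^i)/\sigma_2(\bw^1)\to1$. Moreover,
\[
Q=D^{-1/2}KD^{-1/2}+\Lambda+o(1),\qquad D=\operatorname{diag}\big(\sigma_2(\bw^1),\dots,\sigma_2(\bw^k)\big),
\]
where $K$ and $\Lambda=(\lambda_{ij})$ are fixed symmetric matrices and $K$ has non-negative entries.
\end{assumption}

This is implied by the standing assumption of \cite{Clancy}, which also requires $\det K\neq0$ and a second-order expansion of $\sigma_2(\bw^1)/\sigma_2(\bw^2)$.

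\subsection{Classic and nearly bipartite regimes}

\begin{theorem}\label{thm:irr}
Suppose that Assumption \ref{ass} holds, that $K$ is irreducible with $K\bu=\bu$ for some $\bu\in(0,\infty)^k$, and that $(\beta_i,\btheta_i)\in\cI$ for at least one $i$. Put
\[
\beta=\sum_iu_i^3\beta_i,\qquad \btheta=u_1\btheta_1\bowtie\dots\bowtie u_k\btheta_k,\qquad \lambda=\langle\bu,\Lambda\bu\rangle,
\]
and $\bzeta=\bzeta^{\beta,\btheta,\lambda}$. Then
\[
(\bcM_l;l\ge1)\weak(\zeta_l\bu;l\ge1)\qquad\text{in }\ell^2(\N\to\R_+^k).
\]
\end{theorem}

The classic regime \cite[Theorem 2.7]{Clancy} is the case where $k=2$, all entries of $K$ are positive, and $u_1+u_2=1$. The nearly bipartite regime \cite[Theorem 2.10]{Clancy} is the case $K=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\bu=(1,1)$, which gives $\lambda=\lambda_{11}+2\lambda_{12}+\lambda_{22}$. The case $k=1$ is the theorem of Aldous and Limic.

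\subsection{Interacting regime}

The remaining result is \cite[Theorem 2.9]{Clancy}.

\begin{theorem}\label{thm:int}
Suppose that Assumption \ref{ass} holds with $k=2$, $K=I$, $\lambda_{12}>0$, and $(\beta_i,\btheta_i)\in\cI$ for $i=1,2$. Let $Z_i=W^{\beta_i,\btheta_i,\lambda_{ii}}$ be independent, and set
\[
Z^\ireg(t)=Z_1(t)+\lambda_{12}T_{Z_2}(\lambda_{12}t).
\]
Then $(\cM_{l,1};l\ge1)\weak\LL(Z^\ireg)$ in $\ell^2_\downarrow$.
\end{theorem}

\section{Connections with Related Results}\label{sec:related}

\subsection{Other limit theorems}

The critical point for general kernels is due to Bollob\'as, Janson and Riordan \cite{BJR}. Baslingker et al.\ \cite{BBBSW} obtain metric scaling limits, including for stochastic block models, from estimates in the barely subcritical phase. Hu and Sun \cite{HS} enumerate connected graphs to obtain point process limits of sizes and surpluses for irreducible finite-type kernels. These two works give information that we do not, but their limits are Brownian, so they do not cover $\btheta\ne0$. Bipartite Erd\H{o}s--R\'enyi graphs were treated by Federico \cite{Federico} and Wang \cite{Wang}, and the interacting regime was introduced by Konarovskyi and Limic \cite{KL}.

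\subsection{Sources of the method}

The closest works are \cite{Clancy} and the paper of Clancy, Konarovskyi and Limic \cite{CKL}. The latter encodes the components by the minimal solutions of Chaumont and Marolleau \cite{CM}. Our Lemma \ref{lem:sellke} is a form of this encoding in different coordinates. It is also an instance of Sellke's construction for epidemics \cite{Sellke}, whose multitype form appears in \cite{BC}. Martin-L\"of \cite{ML} obtained a first passage time as the limiting size of a nearly critical epidemic with one type.

The fact that excursions occur at exponentially distributed levels goes back to \cite{Aldous} and is developed by Martin and R\'ath \cite{MR}. Lemma \ref{lem:recover} takes the place of Aldous's size-biased point processes, and its proof is modelled on Kallenberg's convergence criteria for exchangeable increments \cite{Kallenberg}. The correction term in Proposition \ref{prop:barrier} is the perturbed test function device from homogenization \cite{Evans}. Lemmas \ref{lem:clock} and \ref{lem:passage} are known rank-1 facts \cite{AL,Limic}, proved here for completeness.

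Our contribution is to pass to the limit in the fixed point equation itself, and to deduce the $\ell^2$ statements from that limit alone.

\section{Exploring the Graph}\label{sec:explore}

We may assume that all the $\sigma_2(\bw^i)$ have a common value $\eps=\eps_n\to0$. Indeed, set $\gamma_i=(\sigma_2(\bw^1)/\sigma_2(\bw^i))^{1/2}$, and replace $\bw^i$ by $\gamma_i\bw^i$ and $q_{ij}$ by $q_{ij}/(\gamma_i\gamma_j)$. The graph is unchanged. Since $\gamma_i\to1$, so are the hypotheses and the limits. From now on,
\[
Q=\eps^{-1}K+\Lambda_n,\qquad \Lambda_n\to\Lambda.
\]

\subsection{Seeds}

Fix a non-zero $\brho\in\R_+^k$. Give each vertex $v$ of type $i$ an independent exponential \emph{seed time} of rate $\rho_iw_v$. Let $\bS_n(r)$ be the total mass of the components that contain a vertex with seed time at most $r$.

Relabel the component masses as $\bcM_{(l)}$, so that $x^n_l:=\langle\brho,\bcM_{(l)}\rangle$ is non-increasing in $l$. Given $\G$, the first seed times of the components are independent and exponential with rates $x_l^n$. Hence, as processes in $r$,
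\begin{equation}\label{eq:seeds}
\bS_n(r)\eqd\sum_l\bcM_{(l)}1_{[e_l\le rx_l^n]}.
\end{equation}
Here and below, the $e_l$ are independent rate $1$ exponential variables, independent of the coefficients.

\subsection{A fixed point}

Take independent exponential variables $\xi_v$ of rates $w_v$, and define
\[
N_i(t)=\sum_{v\text{ of type }i}w_v1_{[\xi_v\le t]},\qquad
\bN(\bt)=(N_i(t_i))_{i\le k},\qquad
\Phi_r(\by)=\bN(Q\by+r\brho).
\]
The map $\Phi_r:\R_+^k\to\R_+^k$ is order-preserving and takes finitely many values. Its iterates starting from $0$ therefore increase and stop at a fixed point $\bm_n(r)$. By induction on the iterates,
\begin{equation}\label{eq:super}
\by\ge0\ \text{ and }\ \Phi_r(\by)\le\by\qquad\text{imply}\qquad\bm_n(r)\le\by.
\end{equation}
In particular $\bm_n(r)$ is the least fixed point, and it is non-decreasing in $r$.

\begin{lemma}\label{lem:sellke}
The processes $\bS_n$ and $\bm_n$ have the same finite-dimensional distributions.
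\end{lemma}

\begin{proof}
Fix $0=r_0<r_1<\dots<r_p$. We grow a vertex set in $p$ stages, starting from the empty set. Stage $h$ begins with a seeding step, for which we put $\bd=(r_h-r_{h-1})\brho$. It continues with spreading steps, for which we put $\bd=Q\bcM(A)$, where $A$ is the set added in the previous step. The stage ends at the first step that adds nothing. Consider two rules for adding vertices from outside the current set.
\begin{enumerate}
\item A seeding step adds the vertices with seed time in $(r_{h-1},r_h]$. A spreading step adds the neighbours of $A$ in $\G$.
\item A vector $\bt$, initially $0$, increases by $\bd$ at each step. The step then adds the vertices $v$ with $\xi_v\le t_i$, where $i$ is the type of $v$.
\end{enumerate}
Under either rule, given the past, each outside vertex $v$ of type $i$ is added independently with probability $1-e^{-w_vd_i}$. This follows from the memoryless property and, for rule (1), from the fact that the edges from $A$ to the outside have not yet been examined. The two growth processes thus have the same law.

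Under rule (1), stage $h$ ends with mass $\bS_n(r_h)$. Under rule (2), a step of stage $h$ that begins with mass $\by$ sets $\bt=Q\by+r_h\brho$, so it ends with mass $\Phi_{r_h}(\by)$. By induction the stage starts from $\bm_n(r_{h-1})\le\bm_n(r_h)$. It therefore stays below $\bm_n(r_h)$. It ends at a fixed point of $\Phi_{r_h}$, which must be $\bm_n(r_h)$.
\end{proof}

The variable $\eps\xi_v$ has rate $w_v/\eps$, and $\sigma_2(\bw^i)=\eps$. Hence
\[
N_i(t/\eps)=t+\eps Y_{n,i}(t),
\]
where the $Y_{n,i}$ are independent and distributed as $J^{\bw^i/\eps}$. With $\bY_n(\bt)=(Y_{n,i}(t_i))_{i\le k}$, we obtain
\begin{equation}\label{eq:Phi}
\Phi_r(\by)=K\by+\eps\bF_n(\by),\qquad
\bF_n(\by):=\Lambda_n\by+r\brho+\bY_n\big(K\by+\eps\Lambda_n\by+\eps r\brho\big).
\end{equation}
Thus $\bm_n(r)$ is the least solution of \eqref{eq:intro}.

\section{Some Results on Convergence in $\ell^2$}\label{sec:ell2}

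For $\bx\in\ell^2_\downarrow$ define
\[
S_\bx(r)=\sum_lx_l1_{[e_l\le rx_l]}.
\]
Its mean is $\sum_lx_l(1-e^{-rx_l})$ and its variance is $\sum_lx_l^2e^{-rx_l}(1-e^{-rx_l})$. The inequalities $y/(1+y)\le1-e^{-y}\le y$ and $ye^{-y}\le1$ give, for $r>0$,
\begin{equation}\label{eq:moments}
\frac{r\|\bx\|^2}{1+rx_1}\le\E S_\bx(r)\le r\|\bx\|^2,\qquad
\Var S_\bx(r)\le\min(x_1,1/r)\,\E S_\bx(r).
\end{equation}

Call a process $T$ \emph{pure jump} if almost surely it is finite, non-decreasing and right-continuous, with $T(r)=\sum_{0<s\le r}(T(s)-T(s-))$ for all $r\ge0$. The process $S_\bx$ is pure jump. Its jump times $e_l/x_l$ are almost surely distinct, so its ranked jumps are $\bx$.

We write $\fd$ for convergence of the finite-dimensional distributions at all times in some dense subset of $(0,\infty)$.

\begin{lemma}\label{lem:recover}
Let $\bx^n$ be random elements of $\ell^2_\downarrow$, and suppose that $S_{\bx^n}\fd T$, where $T$ is pure jump. Then the ranked jumps of $T$ form an element $\bzeta$ of $\ell^2_\downarrow$, and
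\[
\bx^n\weak\bzeta\ \text{ in }\ell^2_\downarrow,\qquad T\eqd S_{\bzeta}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, the bound $x_1\le\|\bx\|$ and Chebyshev's inequality, $S_\bx(r)\to\infty$ in probability as $\|\bx\|\to\infty$. Since $S_{\bx^n}(r)$ is tight for some $r>0$, so is $\|\bx^n\|$. Any subsequence therefore has a further subsequence along which, by Skorohod's representation, we may assume that almost surely
\[
x_l^n\to x_l\quad(l\ge1),\qquad \|\bx^n\|^2\to\|\bx\|^2+d.
\]
Here $\bx\in\ell^2_\downarrow$ and $d\ge0$ are random, and $d\ge 0$ holds by Fatou's lemma. Take $(e_l)$ independent of all these variables, and condition on the latter.

For $\bz\in\ell^2_\downarrow$, apply \eqref{eq:moments} to $(z_l;l>h)$ and use $z_{h+1}\le\|\bz\|/\sqrt h$. This shows that, for all $r,C>0$,
\begin{equation}\label{eq:tail}
\lim_{h\to\infty}\ \sup_{\|\bz\|\le C}\ \E\Big|S_\bz(r)-\sum_{l\le h}z_l1_{[e_l\le rz_l]}-r\sum_{l>h}z_l^2\Big|=0.
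\end{equation}
For fixed $h$ and $r$, almost surely
\[
\sum_{l\le h}x^n_l1_{[e_l\le rx^n_l]}+r\sum_{l>h}(x^n_l)^2\longrightarrow
\sum_{l\le h}x_l1_{[e_l\le rx_l]}+r\sum_{l>h}x_l^2+dr.
\]
Using \eqref{eq:tail} for $\bz=\bx^n$ and $\bz=\bx$, we get $S_{\bx^n}(r)\to S_\bx(r)+dr$ in probability.

Now remove the conditioning. The right-continuous processes $T$ and $(S_\bx(r)+dr;r\ge0)$ have the same finite-dimensional distributions on a dense set, so they have the same law. Since $T$ is pure jump, $d=0$ almost surely. Thus $\|\bx^n\|\to\|\bx\|$, and $\bx^n\to\bx$ in $\ell^2$. Also $T\eqd S_\bx$, so the ranked jumps of $T$ have the law of $\bx$. This law does not depend on the subsequence.
\end{proof}

The next lemma will give the proportions of the types in each component.

\begin{lemma}\label{lem:types}
Let $\bx^n$ be tight in $\ell^2_\downarrow$ and finitely supported, and let $\by_l^n\in\R^k$ be random vectors with $|\by^n_l|\le Cx^n_l$ for a constant $C>0$. Suppose that, for some $r>0$,
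\[
\Sigma_n:=\sum_l\by_l^n1_{[e_l\le rx_l^n]}\longrightarrow0\quad\text{in probability}.
\]
Then $\sum_l|\by_l^n|^2\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $l$ and $\delta,b>0$. Given everything except $e_l$, the sum $\Sigma_n$ takes two values that differ by $\by^n_l$, with probabilities $e^{-rx_l^n}$ and $1-e^{-rx_l^n}$. If $|\by_l^n|\ge\delta$, then one of these values has norm at least $\delta/2$, and $x_l^n\ge\delta/C$. Therefore
\[
\PR(|\Sigma_n|\ge\delta/2)\ge\min\big(e^{-rb},1-e^{-r\delta/C}\big)\,\PR\big(|\by^n_l|\ge\delta,\ x_l^n\le b\big).
\]
As $x^n_l$ is tight, $\by_l^n\to0$ in probability for each $l$. Finally, $\sum_{l>h}|\by^n_l|^2\le C^2\sum_{l>h}(x_l^n)^2$. By tightness in $\ell^2$, the right side tends to $0$ in probability as $h\to\infty$, uniformly in $n$.
\end{proof}

\section{Weak Convergence of $\bm_n$}\label{sec:weak}

\subsection{Two rank-1 facts}

The first fact is Limic's process limit \cite{Limic}, in a form that allows $(\beta,\btheta)\notin\cI$.

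\begin{lemma}\label{lem:clock}
Let $\ba^n\in\ell^3_\downarrow$ satisfy $a_j^n\to\theta_j$ for all $j$ and $\sigma_3(\ba^n)\to\beta+\sigma_3(\btheta)$. Then the processes can be coupled so that $J^{\ba^n}\to W^{\beta,\btheta,0}$ locally uniformly, in probability.
\end{lemma}

\begin{proof}
Write $J^\bc=M^\bc-A^\bc$, where $A^\bc(t)=\sum_jc_j^2(t-\xi_j)^+$ is non-decreasing and $M^\bc$ is a martingale with $\langle M^\bc\rangle_t=\sum_jc_j^3(t\wedge\xi_j)$. Since $cs-c^2s^2\le1-e^{-cs}\le cs$, we have
\begin{gather*}
\tfrac{t^2}{2}\sigma_3(\bc)-t^3c_1\sigma_3(\bc)\le\E A^\bc(t)\le\tfrac{t^2}{2}\sigma_3(\bc),\qquad
\Var A^\bc(t)\le t^2c_1\sigma_3(\bc),\\
0\le t\sigma_3(\bc)-\langle M^\bc\rangle_t\le c_1A^\bc(t).
\end{gather*}
With Doob's inequality, these bounds show that the series for $J^{\btheta}$ converges locally uniformly in probability.

Choose $h_n\to\infty$ so slowly that $\eta_n:=\sum_{j\le h_n}|a_j^n-\theta_j|\to0$. The tail $\bb=(a^n_j;j>h_n)$ then satisfies $b_1\to0$ and $\sigma_3(\bb)\to\beta$. Hence $A^\bb(t)\to\beta t^2/2$ in probability, locally uniformly by monotonicity. The martingales $M^\bb$ have jumps at most $b_1\to0$, and their continuous brackets satisfy $\langle M^\bb\rangle_t\to\beta t$ in probability. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $M^\bb\weak\sqrt\beta B$. Skorohod's representation makes $J^\bb\to\sqrt\beta B(t)-\beta t^2/2$ locally uniformly, almost surely.

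Independently of this, take a unit Poisson process on $\R_+^2$ for each $j$. Let $\xi_j(a)$ be the first time at which it has a point of height at most $a$; this is exponential with rate $a$. Use $\xi_j(a_j^n)$ for the first $h_n$ terms of $J^{\ba^n}$, and $\xi_j(\theta_j)$ for $J^{\btheta}$. Outside an event of probability at most $t\eta_n$, the first $h_n$ indicators of the two series agree on $[0,t]$. The corresponding partial sums then differ by $O(\eta_n)$ on $[0,t]$.
\end{proof}

\begin{lemma}\label{lem:passage}
Let $Z=W^{\beta,\btheta,\lambda}$ with $(\beta,\btheta)\in\cI$. Then $T_Z$ is pure jump, and its jumps are the excursion lengths of $Z$.
\end{lemma}

\begin{proof}
Write $T=T_Z$, which is finite by \eqref{eq:AL}. As in \cite{AL,Clancy}, we compare $Z$ with a L\'evy process. Realize $\xi_j$ as the first point of a Poisson process $\Pi_j$ of rate $\theta_j$, and put
\[
L(t)=\sqrt\beta B(t)+\lambda t+\sum_j\theta_j(\Pi_j(t)-\theta_jt).
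\]
Then $L-Z$ is non-decreasing. The L\'evy process $L$ has no negative jumps, and it has unbounded variation because $(\beta,\btheta)\in\cI$. Such a process enters $(-\infty,0)$ immediately \cite[Theorem VII.1]{Bertoin}. For rational $q\ge0$, apply the strong Markov property of $L$ at the finite stopping time $\tau_q=\inf\{t\ge q:Z(t)\le\uZ(q)\}$. Almost surely,
\begin{equation}\label{eq:regular}
\uZ(s)<\uZ(q)\qquad\text{for all rational }q\ge0\text{ and all }s>\tau_q.
\end{equation}
Taking $q=0$ gives $T(0)=0$.

Since $Z$ has no negative jumps, $\uZ$ is continuous. For $r>0$ it equals $-r$ exactly on $[T(r-),T(r)]$, and $Z(T(r))=-r$. Suppose that $Z(t)=-r$ at an interior point $t$ of this interval. A rational $q\in(T(r-),t)$ would have $\tau_q\le t$, contradicting \eqref{eq:regular}. So the excursions of $Z$ are precisely the intervals with endpoints $T(r-)<T(r)$. By \eqref{eq:AL} and Fubini's theorem, their complement is almost surely Lebesgue-null. Hence $T(r)$ is the sum of the jumps up to $r$.
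\end{proof}

\subsection{Upper and lower bounds}

Apply Lemma \ref{lem:clock} to each $\bw^i/\eps$, independently. Convergence in law can be checked along sub-subsequences, so we may assume that almost surely
\[
Y_{n,i}\to W_i\quad\text{locally uniformly},
\]
where the $W_i\eqd W^{\beta_i,\btheta_i,0}$ are independent. The process $\bm_n$ is a function of $\bY_n$, so it is defined on the same space. We now argue path by path.

Fix $r>0$, and put
\[
\bF(\by)=\Lambda\by+r\brho+(W_i(y_i))_{i\le k}.
\]
Define $\bF(\by-)$ in the same way with $W_i(y_i-)$. The $W_i$ have no negative jumps. So if $\by_n\to\by$ in $\R_+^k$ and $K\by=\by$, then \eqref{eq:Phi} gives
\begin{equation}\label{eq:semi}
\bF(\by-)\le\liminf_n\bF_n(\by_n)\le\limsup_n\bF_n(\by_n)\le\bF(\by).
\end{equation}

Let $P$ be the orthogonal projection onto $\ker(I-K)$. By the Perron--Frobenius theorem, $P=\bu\bu^T/|\bu|^2$ in Theorem \ref{thm:irr}. In Theorem \ref{thm:int}, $P=I$. In both cases $P$ has non-negative entries.

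\begin{proposition}\label{prop:barrier}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\by\in(0,\infty)^k$, that $K\by=\by$, and that every coordinate of $P\bF(\by)$ is strictly negative. Then $\limsup_n\bm_n(r)\le\by$.
\item[(b)] Every limit point $\by\in\R_+^k$ of $\bm_n(r)$ satisfies $K\by=\by$ and $P\bF(\by-)\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $K$ is symmetric, $I-K$ and $I-P$ have the same range. Choose $\bg$ with $(I-K)\bg=(I-P)\bF(\by)$, and put $\by_n=\by+\eps\bg$. For large $n$ we have $\by_n\ge0$, and by \eqref{eq:Phi},
\[
\eps^{-1}\big(\Phi_r(\by_n)-\by_n\big)=\bF_n(\by_n)-\bF(\by)+P\bF(\by).
\]
By \eqref{eq:semi}, the right side is eventually negative in every coordinate. Then \eqref{eq:super} gives $\bm_n(r)\le\by_n$.

(b) We have $(I-K)\bm_n(r)=\eps\bF_n(\bm_n(r))$. Along a subsequence with $\bm_n(r)\to\by$, the vectors $\bF_n(\bm_n(r))$ are bounded, so $K\by=\by$. Applying $P$ to the equation gives $P\bF_n(\bm_n(r))=0$. The claim follows from \eqref{eq:semi}, because $P$ has non-negative entries.
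\end{proof}

We use two elementary remarks below. First, for $r>0$,
\begin{equation}\label{eq:left}
Z(s-)\le-r\qquad\text{implies}\qquad s\ge T_Z(r-).
\end{equation}
Second, a finite non-decreasing process is almost surely continuous at $r$ for all but countably many $r$.

\subsection{The classic and nearly bipartite regimes}

\begin{proposition}\label{prop:irr}
In the setting of Theorem \ref{thm:irr}, take $\brho=\bu/|\bu|^2$ and $Z=W^{\beta,\btheta,\lambda}$. Then $\bm_n\fd T_Z\,\bu$.
\end{proposition}

\begin{proof}
By \eqref{eq:rules} we may take $Z(s)=\lambda s+\sum_iu_iW_i(u_is)$. Since $(\beta,\btheta)\in\cI$, Lemma \ref{lem:passage} shows that $T_Z$ is finite. We have
\[
P\bF(s\bu)=\big(Z(s)+r\big)\brho.
\]
Proposition \ref{prop:barrier}(a) gives $\limsup_n\bm_n(r)\le s\bu$ whenever $Z(s)<-r$. Hence $\limsup_n\bm_n(r)\le T_Z(r)\bu$. By part (b), every limit point has the form $s\bu$ with $Z(s-)\le-r$, so $s\ge T_Z(r-)$ by \eqref{eq:left}. Thus $\bm_n(r)\to T_Z(r)\bu$ at every continuity point $r$ of $T_Z$.
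\end{proof}

\subsection{The interacting regime}

We first show that $Z^\ireg$ is a thinned L\'evy process with random parameters, as was observed in \cite[Section 6.4]{Clancy}.

\begin{lemma}\label{lem:ZI}
The process $T_{Z^\ireg}$ is pure jump, and its jumps are the excursion lengths of $Z^\ireg$.
\end{lemma}

\begin{proof}
Consider the graph formed by the type $2$ vertices alone. Proposition \ref{prop:irr} applies to it with $k=1$, $K=1$ and $\bu=\brho=1$. By \eqref{eq:seeds} and Lemma \ref{lem:sellke}, its ranked component masses $\bx^n$ satisfy $S_{\bx^n}\fd T_{Z_2}$. Lemmas \ref{lem:recover} and \ref{lem:passage} then give $T_{Z_2}\eqd S_{\bzeta}$ for a random $\bzeta\in\ell^2_\downarrow$. With $\bc=\lambda_{12}\bzeta$,
\[
\lambda_{12}S_{\bzeta}(\lambda_{12}t)=\sum_lc_l1_{[e_l\le c_lt]}=J^\bc(t)+\|\bc\|^2t.
\]
So $Z^\ireg$ has the law of a process which, given $\bc$, is $W^{\beta_1,\btheta_1\bowtie\bc,\lambda_{11}+\|\bc\|^2}$. Since $(\beta_1,\btheta_1\bowtie\bc)\in\cI$, Lemma \ref{lem:passage} applies conditionally on $\bc$.
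\end{proof}

\begin{proposition}\label{prop:int}
In the setting of Theorem \ref{thm:int}, take $\brho=(1,0)$. Then the first coordinate of $\bm_n$ satisfies $m_{n,1}\fd T_{Z^\ireg}$.
\end{proposition}

\begin{proof}
Take $Z_i(t)=W_i(t)+\lambda_{ii}t$. Here $P=I$ and
\[
\bF(\by)=\big(Z_1(y_1)+\lambda_{12}y_2+r,\ \ Z_2(y_2)+\lambda_{12}y_1\big).
\]
Suppose that $Z^\ireg(y_1)<-r$. Choose $y_2$ with $Z_2(y_2)<-\lambda_{12}y_1$, so close to $T_{Z_2}(\lambda_{12}y_1)$ that $Z_1(y_1)+\lambda_{12}y_2<-r$. Then $y_1,y_2>0$ and both coordinates of $\bF(\by)$ are negative. By Proposition \ref{prop:barrier}(a), $\bm_n(r)$ is bounded and $\limsup_nm_{n,1}(r)\le T_{Z^\ireg}(r)$.

By part (b), any limit point $\by$ satisfies
\[
Z_1(y_1-)+\lambda_{12}y_2\le-r,\qquad Z_2(y_2-)\le-\lambda_{12}y_1.
\]
The first inequality forces $y_1>0$. The second then gives $y_2\ge T_{Z_2}((\lambda_{12}y_1)-)$ by \eqref{eq:left}. Substituting into the first yields $Z^\ireg(y_1-)\le-r$, so $y_1\ge T_{Z^\ireg}(r-)$. Thus $m_{n,1}(r)\to T_{Z^\ireg}(r)$ at every continuity point $r$ of $T_{Z^\ireg}$.
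\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

By \eqref{eq:seeds} and Lemma \ref{lem:sellke}, the processes $S_{\bx^n}$ and $\langle\brho,\bm_n\rangle$ have the same finite-dimensional distributions, where $x_l^n=\langle\brho,\bcM_{(l)}\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Take $\brho=\bu/|\bu|^2$. Proposition \ref{prop:irr} gives $S_{\bx^n}\fd T_Z$. By Lemmas \ref{lem:recover} and \ref{lem:passage}, $\bx^n\weak\bzeta^{\beta,\btheta,\lambda}$ in $\ell^2_\downarrow$.

Put $\by_l^n=\bcM_{(l)}-x_l^n\bu$. Every coordinate of $\brho$ is positive, so $|\by^n_l|\le Cx_l^n$ for a constant $C$. For $r$ in the dense set given by Proposition \ref{prop:irr},
\[
\sum_l\by_l^n1_{[e_l\le rx_l^n]}\eqd\bm_n(r)-\langle\brho,\bm_n(r)\rangle\bu\weak0.
\]
Lemma \ref{lem:types} now gives $\sum_l|\by_l^n|^2\to0$ in probability.

It remains to order the components by their type $1$ mass. The sequence $\tilde x^n_l=\langle\brho,\bcM_l\rangle$ is a permutation of $\bx^n$, and we have just shown that $\sum_l|\bcM_l-\tilde x^n_l\bu|^2\to0$ in probability. The sequence $(\cM_{l,1})$ is non-increasing, and decreasing rearrangement is a contraction in $\ell^2$. Hence
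\[
\big\|(\cM_{l,1})_l-u_1\bx^n\big\|\le\big\|(\cM_{l,1})_l-u_1\tilde\bx^n\big\|\longrightarrow0
\]
in probability. It follows that $\|\bx^n-\tilde\bx^n\|\to0$, and so $\sum_l|\bcM_l-x_l^n\bu|^2\to0$, in probability. Together with $\bx^n\weak\bzeta^{\beta,\btheta,\lambda}$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $\brho=(1,0)$, so that $x_l^n=\cM_{l,1}$. Proposition \ref{prop:int} gives $S_{\bx^n}\fd T_{Z^\ireg}$. By Lemmas \ref{lem:recover} and \ref{lem:ZI}, $\bx^n\weak\LL(Z^\ireg)$ in $\ell^2_\downarrow$.
\end{proof}

\end{document}
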